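\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}
\title[Optimal volume bounds for balls]{Optimal Volume Bounds for Balls of Every Radius in Terms of the Injectivity Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C22, 53C65}
\keywords{Injectivity radius, volume comparison, isoembolic inequality,
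parallel sets, geodesic flow}
\begin{document}
\begin{abstract}
We determine, for every $r>0$, the infimum of the volumes of balls of
radius $r$ in complete Riemannian $n$-manifolds with injectivity radius
at least $\pi$, $n\ge2$. Let $V_0(r)$ be the volume of a ball of radius
$r$ in the unit sphere. For $\pi/2<r\le\pi$ and every center $p$, we prove
\[
 \frac{\Vol B(p,r)}{V_0(r)}\ge\frac{\Vol B(p,\pi/2)}{V_0(\pi/2)}\ge1,
\]
and $\Vol B(p,r)=V_0(r)$ only for the unit sphere. The comparison with
the sphere fails at every radius below $\pi/2$. The proof rests on a sharp
inequality for the parallel sets of an arbitrary closed set. No curvature
bound is used.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}
Berger \cite{Berger77,Berger80} asked how small the volume of a manifold,
or of a ball in it, can be when only the injectivity radius is known.
His isoembolic inequality \cite{Berger80} shows that the unit sphere
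$\Sph^n$ has the least volume among closed $n$-manifolds with injectivity
radius at least $\pi$. For a ball with prescribed center, Berger
\cite{Berger77} in dimension three and Croke
\cite[Proposition~14]{Croke80} in all dimensions obtained lower bounds
with nonoptimal constants. Croke \cite{Croke84} later obtained a bound with
the spherical constant after averaging over the center. The survey of
Croke--Katz \cite[Section~6]{CK} describes this problem and its history.

Write $\alpha_k=\Vol\Sph^k$ and
\begin{equation}\label{eq:model}
 V_0(r)=\alpha_{n-1}\int_0^r\sin^{n-1}s\,ds\quad(0\le r\le\pi),
 \qquad h=V_0(\pi/2)=\alpha_n/2.
\end{equation}
Let $V(p,r)$ denote the volume of the open ball $B(p,r)$.
Li \cite[Theorem~A]{Li} recently proved Berger's conjecture
\cite[Conjecture~6.1]{CK}: if $\inj M\ge\pi$, then
\begin{equation}\label{eq:berger}
 V(p,r)\ge h\Bigl(\frac{2r}{\pi}\Bigr)^n\quad(r\le\pi/2),\qquad
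 V(p,r)\ge\alpha_n\Bigl(\frac r\pi\Bigr)^n\quad(r\le\pi).
\end{equation}
He also compared $B(p,\pi/2)$ with the smaller concentric balls
\cite[Theorem~B]{Li}. The sphere attains \eqref{eq:berger} at the two
radii $\pi/2$ and $\pi$. Between them, these results give
$V(p,r)\ge\max\{h,\alpha_n(r/\pi)^n\}$. This is strictly less than
$V_0(r)$, by a factor that tends to two as $n\to\infty$ with $r$ fixed.

We close this gap and thereby find the optimal bound at every radius.
Throughout, manifolds are smooth, connected and complete, have no
boundary unless stated otherwise, and have dimension $n\ge2$.

\begin{theorem}\label{thm:main}
Suppose that $\inj M\ge\pi$. For every $p\in M$ and $\pi/2<r\le\pi$,
\begin{equation}\label{eq:relative}
 \frac{V(p,r)}{V(p,\pi/2)}\ge\frac{V_0(r)}{V_0(\pi/2)}
\end{equation}
and
\begin{equation}\label{eq:absolute}
 V(p,r)\ge V_0(r).
\end{equation}
Equality in \eqref{eq:absolute}, or equality in \eqref{eq:relative} with
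$r<\pi$, holds if and only if $M$ is isometric to $\Sph^n$.
\end{theorem}

Let $\beta_n(r)$ be the infimum of $V(p,r)$ over all $n$-manifolds $M$
with $\inj M\ge\pi$ and all $p\in M$.

\begin{theorem}\label{thm:profile}
For every $n\ge2$,
\begin{equation}\label{eq:profile}
 \beta_n(r)=
 \begin{cases}
  h\,(2r/\pi)^n,&0<r<\pi/2,\\
  V_0(r),&\pi/2\le r\le\pi,\\
  \alpha_n,&r>\pi.
 \end{cases}
\end{equation}
The infimum is the same if only closed manifolds are allowed. It is
attained exactly when $r\ge\pi/2$, and then only by $\Sph^n$.
\end{theorem}

The function $V_0(r)/r^n$ is strictly decreasing, so
$\beta_n(r)<V_0(r)$ for $r<\pi/2$. Thus $\pi/2$ is the exact radius at
which the comparison with the sphere starts to hold. The lower bound in
the first line of \eqref{eq:profile} is Li's. Its optimality comes from
spherical caps in manifolds without conjugate points, an idea of Gulliver
\cite{Gulliver}. We do not treat ratios of two balls whose radii both
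exceed $\pi/2$, nor the equality case of \eqref{eq:relative} at $r=\pi$.

Li's argument uses the fact that every geodesic chord of $B(p,\pi/2)$
has length at most $\pi$. Larger balls have no such property: they can
contain entire geodesics. We work outside $B(p,\pi/2)$, where an
excursion of a geodesic may be arbitrarily short or infinitely long, and
we count only the first $\pi$ units of time of each excursion. The
geodesic flow at time $\pi$ carries every unit vector over $B(p,\pi/2)$
into the part that is counted. The resulting inequality,
\cref{thm:parallel}, holds for every closed set in every complete
manifold. It contains both \eqref{eq:relative} and Li's comparison for
smaller balls. The weight \eqref{eq:weight} and the integration over its
parameter are taken from \cite[Lemma~2.4 and Proposition~2.5]{Li}, and
the use of Liouville measure along chords goes back to \cite{Croke80}.

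\Cref{sec:prelim} fixes notation and states the two rigidity theorems
that we quote. \Cref{sec:excursions} estimates weighted crossing times.
\Cref{sec:parallel} proves the inequality for parallel sets and constructs
the examples. \Cref{sec:proof} proves \cref{thm:main,thm:profile}.

\section{Preliminaries on the geodesic flow and hemispheres}\label{sec:prelim}
Let $SM$ be the unit tangent bundle and $\varphi_t$ the geodesic flow.
For $\eta\in SM$, let $\gamma_\eta$ be the geodesic with initial vector
$\eta$. For $A\subset M$, write $SA$ for the set of unit vectors based
in $A$. We normalize Liouville measure $\lambda$ so that each fiber
carries the rotation-invariant probability measure. Thus
$\lambda(SA)=\Vol A$. The measure $\lambda$ is preserved by $\varphi_t$
and by $\eta\mapsto-\eta$.

If $\inj M\ge\pi$, every geodesic segment of length $\pi$ is minimizing.
The triangle inequality then gives, for $\rho=d(p,\cdot)$ and every
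unit-speed geodesic $\gamma$,
\begin{equation}\label{eq:pairing}
 \rho(\gamma(t))+\rho(\gamma(t+\pi))\ge\pi\qquad(t\in\R).
\end{equation}

Let $K\subset M$ be closed and nonempty, and put $u=d(\cdot,K)$. This
function is $1$-Lipschitz, hence differentiable almost everywhere. Outside
$K$, it decreases at unit rate along a shortest segment to $K$. Therefore
$|\nabla u|=1$ at every point of $M\setminus K$ where $u$ is differentiable.

Put $U=S(M\setminus K)$. For $\eta\in U$, the \emph{excursion interval}
\[
 I(\eta)=(-\tau_-(\eta),\tau_+(\eta)),\qquad0<\tau_\pm(\eta)\le\infty,
\]
is the component of $\{t:\varphi_t\eta\in U\}$ that contains $0$. The set
$\{(\eta,t):\eta\in U,\ t\in I(\eta)\}$ is open in $SM\times\R$, and
\begin{equation}\label{eq:shift}
 I(\varphi_t\eta)=I(\eta)-t\qquad(t\in I(\eta)).
\end{equation}
Define the Borel sets $G_\pm=\{\eta\in U:\tau_\pm(\eta)\le\pi\}$.
Reversal of vectors interchanges them, so we may set
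\begin{equation}\label{eq:escape}
 e(K)=\lambda(G_-)=\lambda(G_+)\in[0,\infty].
\end{equation}
Thus $e(K)$ measures the vectors outside $K$ whose geodesics have
visited $K$ during the preceding time $\pi$. It is finite when $K$ is
compact.

On $\Sph^n$, the volume of an open hemisphere is distributed according to
the distance from its boundary by the measure
\[
 dm(y)=\alpha_{n-1}\cos^{n-1}y\,dy\qquad(0<y<\pi/2),
\]
whose total mass is $h$. For $0<\delta\le\pi/2$, put
$\Theta(\delta)=m((0,\delta))/h$. Then
\begin{equation}\label{eq:theta}
 V_0(\pi/2\pm\delta)=h\,(1\pm\Theta(\delta)).
\end{equation}

The following two results are needed only for the equality statements.
The first is part of \cite[Theorem~A]{Li}. The second is a special case of
Bangert's theorem on chords of constant length \cite[p.~273]{Bangert}.

\begin{theorem}\label{thm:li}
If $\inj M\ge\pi$ and $V(p,\pi/2)=h$ for some $p\in M$, then $M$ is
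isometric to $\Sph^n$.
\end{theorem}

\begin{theorem}\label{thm:bangert}
Let $N$ be a compact connected Riemannian manifold with nonempty totally
geodesic boundary. Suppose that every unit-speed geodesic entering $N$
transversally from $\partial N$ first returns to $\partial N$ at time
$\pi$. Then $N$ is isometric to a closed unit hemisphere.
\end{theorem}

\section{Excursions and weighted crossing times}\label{sec:excursions}
In this section $K$ is an arbitrary nonempty closed set, and nothing is
assumed about $\inj M$. We bound the integral of a weight along each
excursion from below, and then sum over excursions. All the estimates are
equalities when $K$ is a closed hemisphere of $\Sph^n$.

For $0\le s<a\le\pi/2$, put
\[
 w_a(s)=\sqrt{1-\frac{\cos^2a}{\cos^2s}},\qquad
 F_a(s)=\arcsin\frac{\sin s}{\sin a}.
\]
Then
\begin{equation}\label{eq:primitive}
 F_a'=1/w_a,\qquad F_a(0)=0,\qquad\lim_{s\uparrow a}F_a(s)=\pi/2.
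\end{equation}
Fix $0<a<\pi/2$. For $\eta\in S_xM$ with $0<u(x)<a$, define
\begin{equation}\label{eq:weight}
 Q_a(\eta)=\max\Bigl\{1,\frac{|du_x(\eta)|}{w_a(u(x))}\Bigr\}
\end{equation}
if $u$ is differentiable at $x$, and $Q_a(\eta)=\infty$ otherwise. Set
$Q_a=0$ on the rest of $SM$. The infinite values occur on a
$\lambda$-null set. For $\eta\in U$, define
\begin{equation}\label{eq:fNT}
 \begin{gathered}
 f=\mathbf1_{G_-}+\mathbf1_{G_+},\\
 N(\eta)=\int_{I(\eta)}f(\varphi_t\eta)\,dt,\qquad
 T_a(\eta)=\int_{I(\eta)}Q_a(\varphi_t\eta)\,dt.
 \end{gathered}
\end{equation}
By \eqref{eq:shift}, $N$ and $T_a$ are constant along each excursion.

\begin{lemma}\label{lem:crossing}
Let $\eta\in U$. Suppose that $I(\eta)$ has length $\ell\in(0,\infty]$
and has $k\in\{0,1,2\}$ finite endpoints. Then
\begin{equation}\label{eq:crossing}
 N(\eta)=k\min\{\pi,\ell\},\qquad T_a(\eta)\ge\tfrac12N(\eta).
\end{equation}
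If $u\circ\gamma_\eta$ takes a value at least $a$ on $I(\eta)$, then
$T_a(\eta)\ge k\pi/2$.
\end{lemma}
\begin{proof}
If the left endpoint of $I(\eta)$ is finite, then $\varphi_t\eta\in G_-$
exactly when $t\in I(\eta)$ is within $\pi$ of that endpoint. If it is
infinite, no vector of the excursion lies in $G_-$. The same holds for
$G_+$ and the right endpoint. This proves the formula for $N$.

Put $s(t)=u(\gamma_\eta(t))$, a $1$-Lipschitz function of $t$. For almost
every $t$ with $0<s(t)<a$,
\begin{equation}\label{eq:weight-on-geodesic}
 Q_a(\varphi_t\eta)\ge\max\Bigl\{1,\frac{|s'(t)|}{w_a(s(t))}\Bigr\}.
\end{equation}
Indeed, this is the chain rule if $u$ is differentiable at
$\gamma_\eta(t)$, and otherwise the left side is infinite.

If $s<a$ on all of $I(\eta)$, then \eqref{eq:weight-on-geodesic} gives
$T_a(\eta)\ge\ell\ge N(\eta)/2$. Suppose instead that $s$ takes a value at
least $a$ on $I(\eta)$. Assume that the left endpoint $t_0$ is finite, so
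that $s(t_0)=0$. Let $t_1>t_0$ be the first time at which $s=a$. For
$t_0<t<t_1$, \eqref{eq:primitive} and \eqref{eq:weight-on-geodesic} give
\[
 \int_{t_0}^{t}Q_a(\varphi_{t'}\eta)\,dt'
 \ge\int_{t_0}^{t}|(F_a\circ s)'|\,dt'\ge F_a(s(t)).
\]
Letting $t\uparrow t_1$ shows that $(t_0,t_1)$ contributes at least
$\pi/2$ to $T_a(\eta)$. If the right endpoint is finite, the interval from
the last time at which $s=a$ to that endpoint also contributes at least
$\pi/2$. These intervals are disjoint. Hence
$T_a(\eta)\ge k\pi/2\ge N(\eta)/2$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $U'=\{\eta\in U:N(\eta)>0\}$. Then $f=0$ on $U\setminus U'$, and
\begin{equation}\label{eq:average}
 \int_{SM}Q_a\,d\lambda\ge\int_{U'}Q_a\,d\lambda
 =\int_{U'}\frac{f\,T_a}{N}\,d\lambda\ge e(K).
\end{equation}
\end{lemma}
\begin{proof}
If $f(\eta)>0$, then $I(\eta)$ has a finite endpoint, so $N(\eta)>0$ by
\cref{lem:crossing}. Let
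$\mathcal D=\{(\eta,t):\eta\in U',\ t\in I(\eta)\}$. By \eqref{eq:shift}
and the invariance of $\lambda$, the map
$(\eta,t)\mapsto(\varphi_t\eta,-t)$ is an involution of $\mathcal D$ that
preserves $d\lambda\,dt$. The function $N$ is positive and finite on $U'$,
and it is constant along excursions. Tonelli's theorem gives
\begin{align*}
 \int_{U'}Q_a\,d\lambda
 &=\int_{\mathcal D}\frac{Q_a(\eta)f(\varphi_t\eta)}{N(\eta)}\,d\lambda\,dt\\
 &=\int_{\mathcal D}\frac{Q_a(\varphi_t\eta)f(\eta)}{N(\eta)}\,d\lambda\,dt
 =\int_{U'}\frac{f\,T_a}{N}\,d\lambda.
\end{align*}
By \eqref{eq:crossing} and \eqref{eq:escape}, the last integral is at
least $\frac12\int_Uf\,d\lambda=e(K)$.
\end{proof}

We next average $Q_a$ over the fibers. Let $\sigma$ be the
rotation-invariant probability measure on $\Sph^{n-1}$, and set
\[
 \kappa(z)=\int_{\Sph^{n-1}}
 \max\Bigl\{1,\frac{|\xi_1|}{\sqrt{1-z^{-2}}}\Bigr\}\,d\sigma(\xi)
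 \quad(z>1),\qquad\kappa(z)=0\quad(z\le1).
\]
Since $|\nabla u|=1$ almost everywhere outside $K$,
\begin{equation}\label{eq:fiber}
 \int_{SM}Q_a\,d\lambda
 =\int_{\{0<u<\pi/2\}}\kappa\Bigl(\frac{\cos u}{\cos a}\Bigr)\,d\Vol.
\end{equation}

\begin{lemma}\label{lem:kernel}
For every $0<a<\pi/2$,
\begin{equation}\label{eq:kernel}
 \int_0^{\pi/2}\kappa\Bigl(\frac{\cos y}{\cos a}\Bigr)\,dm(y)=h.
\end{equation}
\end{lemma}
\begin{proof}
Take $M=\Sph^n$, and let $K$ be a closed hemisphere. Every excursion is a
great semicircle. Hence $f=2$ and $N=2\pi$ on $U$, and $U'=U$.
Parametrize an excursion by $(0,\pi)$, and let $b\in(0,\pi/2]$ be the
maximum of $s=u\circ\gamma$. Then $\sin s(t)=\sin b\sin t$, so
$|s'|=w_b(s)$ for $t\ne\pi/2$.

If $b\le a$, then $w_b(s)\le w_a(s)$, and $Q_a=1$ for $t\ne\pi/2$. Thus
$T_a=\pi$. If $b>a$, then $Q_a=|s'|/w_a(s)$ wherever $s<a$. The function
$s$ is monotone on each of the two intervals where $s<a$, and
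\eqref{eq:primitive} gives $T_a=\pi$ again. Since $Q_a$ vanishes outside
$U$, the identity in \eqref{eq:average} gives
$\int_{SM}Q_a\,d\lambda=\lambda(U)=h$. By \eqref{eq:fiber}, this is
\eqref{eq:kernel}.
\end{proof}

\section{Parallel sets and spherical caps}\label{sec:parallel}
Integrating \eqref{eq:average} in the parameter $a$ replaces the kernel
$\kappa$ by an indicator function. This gives the inequality from which
all our lower bounds follow. We then construct the examples for radii
below $\pi/2$.

\begin{theorem}\label{thm:parallel}
Let $K$ be a nonempty closed subset of a complete manifold $M$. For
$0<\delta\le\pi/2$,
\begin{equation}\label{eq:parallel}
 \Vol\{x:0<d(x,K)<\delta\}\ge\Theta(\delta)\,e(K).
\end{equation}
If $K$ is compact and equality holds for some $\delta<\pi/2$, then
$I(\eta)$ has length at least $\pi$ for $\lambda$-almost every
$\eta\in G_-$.
\end{theorem}
\begin{proof}
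Suppose first that $\delta<\pi/2$. For $0<y<\delta$, define
$a(y)\in(0,\delta)$ by
\[
 \cos a(y)=\frac{\cos\delta}{\cos y}.
\]
For $0<s<\pi/2$, we claim that
\begin{equation}\label{eq:indicator}
 \int_0^\delta\kappa\Bigl(\frac{\cos s\cos y}{\cos\delta}\Bigr)\,dm(y)
 =\begin{cases}h,&s<\delta,\\0,&s\ge\delta.\end{cases}
\end{equation}
If $s\ge\delta$, the argument of $\kappa$ is at most one. The same is true
if $y\ge\delta$, so we may extend the integral to $(0,\pi/2)$. For
$s<\delta$, the claim is then \eqref{eq:kernel} with $a=a(s)$.

By \eqref{eq:fiber}, Tonelli's theorem and \eqref{eq:indicator},
\begin{equation}\label{eq:integrated}
 \begin{aligned}
 \int_0^\delta\int_{SM}Q_{a(y)}\,d\lambda\,dm(y)
 &=\int_{\{0<u<\pi/2\}}\int_0^\delta
   \kappa\Bigl(\frac{\cos u\cos y}{\cos\delta}\Bigr)\,dm(y)\,d\Vol\\
 &=h\,\Vol\{0<u<\delta\}.
 \end{aligned}
\end{equation}
By \cref{lem:average}, the left side is at least
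$m((0,\delta))\,e(K)=h\,\Theta(\delta)\,e(K)$. This proves
\eqref{eq:parallel} for $\delta<\pi/2$. Letting $\delta\uparrow\pi/2$
gives the remaining case.

Now let $K$ be compact, and suppose that equality holds for some
$\delta<\pi/2$. Since $e(K)$ is finite, \eqref{eq:average} and
\eqref{eq:integrated} give $\int_{SM}Q_{a(y)}\,d\lambda=e(K)$ for almost
every $y\in(0,\delta)$. We have $a(y)\to0$ as $y\uparrow\delta$. Hence
there are numbers $a_j\downarrow0$ for which \eqref{eq:average} is an
equality throughout. By \eqref{eq:crossing}, almost every $\eta\in G_-$
then satisfies
\[
 T_{a_j}(\eta)=\tfrac12N(\eta)\qquad\text{for all }j.
\]
Take such an $\eta$, and suppose that $I(\eta)$ has finite length $\ell$.
For large $j$ we have $u(\gamma_\eta(0))\ge a_j$. By \cref{lem:crossing},
\[
 \pi\le T_{a_j}(\eta)=\tfrac12N(\eta)=\min\{\pi,\ell\}.
\]
Thus $\ell\ge\pi$.
\end{proof}

\begin{corollary}\label{cor:avoiding}
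Suppose that $\inj M\ge\pi$, and let $K\subset M$ be a nonempty closed set
that contains no two points at distance exactly $\pi$. For
$0<\delta\le\pi/2$,
\begin{equation}\label{eq:avoiding}
 \Vol\{x:d(x,K)<\delta\}\ge\frac{V_0(\pi/2+\delta)}{V_0(\pi/2)}\,\Vol K.
\end{equation}
\end{corollary}
\begin{proof}
If $\eta\in SK$, then $d(\gamma_\eta(0),\gamma_\eta(\pi))=\pi$, so
$\gamma_\eta(\pi)\notin K$. Hence $\varphi_\pi(SK)\subset G_-$ and
$e(K)\ge\Vol K$. Now add $\Vol K$ to both sides of \eqref{eq:parallel} and
use \eqref{eq:theta}.
\end{proof}

Closed balls in $\Sph^n$ whose radii increase to $\pi/2$ show that the
constant in \eqref{eq:avoiding} is optimal for each $\delta$. For smooth
domains of diameter less than $\pi$, letting $\delta\downarrow0$ recovers
Croke's linear isoperimetric inequality with the constant of the
hemisphere \cite{Croke80}.

The next construction follows the idea of Gulliver \cite{Gulliver}: a cap
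smaller than a hemisphere is surrounded by sufficiently negative curvature.

\begin{proposition}\label{prop:caps}
For every $0<b<\pi/2$ and $L>b$, there is a closed $n$-manifold with
injectivity radius at least $L$ that contains a ball of radius $b$
isometric to a ball of radius $b$ in $\Sph^n$.
\end{proposition}
\begin{proof}
Fix $c\in(b,\pi/2)$ and put $\Lambda=\tan c$. Choose a smooth
nonincreasing function $k:[0,\infty)\to\R$ with $k=1$ on $[0,\sin b]$ and
$k=-\Lambda^2$ on $[\sin c,\infty)$. Then $1-z^2k(z)>0$ for all $z\ge0$.
The solution of
\[
 J'=\sqrt{1-J^2k(J)},\qquad J(0)=0,
\]
is defined on $[0,\infty)$, increases to infinity, and equals $\sin s$ for
$0\le s\le b$. Let $M_0$ be $\R^n$ with the complete metric
$ds^2+J(s)^2g_{\Sph^{n-1}}$. Its ball $\{s<b\}$ is a spherical cap. The
sectional curvatures of $M_0$ lie between
\[
 -\frac{J''}{J}=k(J)+\tfrac12Jk'(J)\qquad\text{and}\qquad
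 \frac{1-J'^2}{J^2}=k(J).
\]
They are therefore at most $1$, and they equal $-\Lambda^2$ outside the
ball $Z=\{J\le\sin c\}$.

Let $\gamma$ be a unit-speed geodesic of $M_0$. Since $J'>0$, the
function $s\circ\gamma$ is convex, so $\gamma^{-1}(Z)$ is an interval or is
empty. Clairaut's relation gives $(s\circ\gamma)'^2=1-A^2/J^2$ for a
constant $A\ge0$. If $A\ge\sin c$, the interval has at most one point.
Otherwise, since $J'\ge\sqrt{1-J^2}$ on $Z$, its length is at most
\[
 2\int_A^{\sin c}\frac{z\,dz}{\sqrt{1-z^2}\sqrt{z^2-A^2}}
 =2\arcsin\sqrt{\frac{\sin^2c-A^2}{1-A^2}}\le2c.
\]
Translate the parameter so that $\gamma^{-1}(Z)\subset[-c,c]$. The
sectional curvatures at $\gamma(t)$ are then at most $k_0(t)$, where
$k_0=1$ on $[-c,c]$ and $k_0=-\Lambda^2$ elsewhere. The function
\[
 y(t)=\begin{cases}\cos t,&|t|\le c,\\
 e^{-\Lambda(|t|-c)}\cos c,&|t|\ge c\end{cases}
\]
is positive and $C^1$, and it satisfies $y''+k_0y=0$ for $|t|\ne c$. Let
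$Y$ be a nonzero normal field along a segment of $\gamma$ that vanishes at
the endpoints, and put $\psi=|Y|$. The index form of $Y$ is at least
\[
 \int(\psi'^2-k_0\psi^2)\,dt=\int y^2\bigl((\psi/y)'\bigr)^2\,dt>0.
\]
Thus $M_0$ has no conjugate points. Being complete and simply connected,
it has infinite injectivity radius.

In the coordinate $z=J$, the metric on $M_0\setminus Z$ is
$(1+\Lambda^2z^2)^{-1}dz^2+z^2g_{\Sph^{n-1}}$. This is the metric on the
complement of a ball, of some radius $R$, in the hyperbolic space of
curvature $-\Lambda^2$. Closed hyperbolic $n$-manifolds exist
\cite{Borel}, and their fundamental groups are residually finite by
Malcev's theorem. Passing to a finite cover, we obtain one with curvature
$-\Lambda^2$ and injectivity radius greater than $R+3L$. Replace a ball of
radius $R$ in it by $Z$. The result is a smooth closed manifold $M$ in
which the $2L$-neighborhood of $Z$ is isometric to the corresponding part
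of $M_0$.

If $d(x,Z)<L$, all geodesics from $x$ of length less than $L$ stay in this
neighborhood. If $d(x,Z)\ge L$, they avoid $Z$ and are geodesics of the
hyperbolic manifold. In both cases $\exp_x$ is an embedding on the open
ball of radius $L$. Hence $\inj M\ge L$.
\end{proof}

\section{Proofs of the comparison theorems}\label{sec:proof}
\begin{proof}[Proof of \cref{thm:main}]
Put $B=B(p,\pi/2)$, $\rho=d(p,\cdot)$ and $\delta=r-\pi/2$. Since
$\inj M\ge\pi$, the closure of $B$ is a smooth compact ball. Apply
\cref{thm:parallel} with $K=\overline B$. Outside $K$ we have
$u=\rho-\pi/2$. If $\eta\in SB$, then $\rho(\gamma_\eta(\pi))>\pi/2$ by
\eqref{eq:pairing}. Therefore
\begin{equation}\label{eq:inclusion}
 \varphi_\pi(SB)\subset G_-,\qquad e(K)\ge V(p,\pi/2).
\end{equation}
Since $\partial B$ has volume zero,
\begin{equation}\label{eq:chain}
 \begin{aligned}
 V(p,r)-V(p,\pi/2)&=\Vol\{0<u<\delta\}\\
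 &\overset{\eqref{eq:parallel}}{\ge}\Theta(\delta)\,e(K)
 \overset{\eqref{eq:inclusion}}{\ge}\Theta(\delta)\,V(p,\pi/2).
 \end{aligned}
\end{equation}
By \eqref{eq:theta}, this is \eqref{eq:relative}.

To obtain \eqref{eq:absolute}, we need Li's bound $V(p,\pi/2)\ge h$. It
also follows from \cref{thm:parallel}, applied to $K'=M\setminus B$. On $B$
we have $d(\cdot,K')=\pi/2-\rho$. By \eqref{eq:pairing}, every
$\eta\in SB$ satisfies $\gamma_\eta(-\pi)\in K'$, so $e(K')=V(p,\pi/2)$.
For $0<t<\pi/2$, \eqref{eq:parallel} and \eqref{eq:theta} give
\[
 V(p,\pi/2)-V(p,t)\ge\Theta(\pi/2-t)\,V(p,\pi/2)
 =\Bigl(1-\frac{V_0(t)}{h}\Bigr)V(p,\pi/2).
\]
Thus $V(p,\pi/2)/h\ge V(p,t)/V_0(t)$, which is the inequality of
\cite[Theorem~B]{Li}. The right side tends to one as $t\downarrow0$. Hence
\begin{equation}\label{eq:hemisphere}
 V(p,\pi/2)\ge h,
\end{equation}
and \eqref{eq:absolute} follows from \eqref{eq:relative}.

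The sphere gives equality in both inequalities. Conversely, equality in
\eqref{eq:absolute} forces equality in \eqref{eq:hemisphere}, and
\cref{thm:li} shows that $M$ is isometric to $\Sph^n$.

Suppose finally that equality holds in \eqref{eq:relative} with $r<\pi$.
Both inequalities in \eqref{eq:chain} are then equalities. By
\cref{thm:parallel} and \eqref{eq:inclusion}, there is a $\lambda$-null
set $\mathcal N\subset SM$ such that every
$\eta\in G_-\setminus\mathcal N$ satisfies
\begin{equation}\label{eq:equality}
 \operatorname{length}I(\eta)\ge\pi,\qquad\gamma_\eta(-\pi)\in B.
\end{equation}
Let $W$ be the manifold of unit vectors $\xi$ based on $\partial B$ with
$d\rho(\xi)>0$. The geodesic flow is transverse to $W$, so
$(\xi,t)\mapsto\varphi_t\xi$ is a local diffeomorphism
$W\times\R\to SM$. Hence, for almost every $\xi\in W$, we have
$\varphi_t\xi\notin\mathcal N$ for almost every $t$.

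Fix such a $\xi$. For small $t>0$, the vector $\varphi_t\xi$ lies in
$G_-$, and its excursion starts at $\xi$. By the first part of
\eqref{eq:equality}, this excursion has length at least $\pi$. Thus
$\varphi_t\xi\in G_-$ for all $0<t<\pi$. The second part of
\eqref{eq:equality} gives $\gamma_\xi(t-\pi)\in B$ for almost every such
$t$. By continuity in $t$ and then in $\xi$,
\begin{equation}\label{eq:backward}
 \gamma_\xi([-\pi,0])\subset\overline B
 \qquad\text{for all }\xi\in S(\partial B)\text{ with }d\rho(\xi)\ge0.
\end{equation}
Here $S(\partial B)$ consists of all unit vectors of $M$ based on
$\partial B$.

If $\xi$ is tangent to $\partial B$, we may apply \eqref{eq:backward} to
both $\xi$ and $-\xi$. This gives $\rho\circ\gamma_\xi\le\pi/2$ on
$[-\pi,\pi]$. By \eqref{eq:pairing}, $\rho\circ\gamma_\xi=\pi/2$ on that
interval. Hence $\partial B$ is totally geodesic.

Now let $\gamma$ enter $B$ transversally at time $0$. Applying
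\eqref{eq:backward} to $-\dot\gamma(0)$ gives
$\gamma([0,\pi])\subset\overline B$. If $\gamma(t)\in\partial B$ for some
$0<t<\pi$, then $\gamma$ is tangent to $\partial B$ there. It would then be
contained in $\partial B$, contrary to transversality. Thus
$\gamma((0,\pi))\subset B$, and \eqref{eq:pairing} gives
$\gamma(\pi)\in\partial B$. By \cref{thm:bangert}, $\overline B$ is a
closed unit hemisphere. In particular $V(p,\pi/2)=h$, and \cref{thm:li}
shows that $M$ is isometric to $\Sph^n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:profile}]
For $\pi/2\le r\le\pi$, \eqref{eq:absolute} and \eqref{eq:hemisphere} give
$V(p,r)\ge V_0(r)$. For $r>\pi$, they give
$V(p,r)\ge V(p,\pi)\ge\alpha_n$. The sphere attains these bounds, and no
other manifold does, by \cref{thm:main,thm:li}.

Let $0<r<\pi/2$, and multiply distances in $M$ by $\pi/(2r)$. The new
injectivity radius is greater than $\pi$. Inequality
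\eqref{eq:hemisphere} for the rescaled metric gives
\[
 V(p,r)\ge h\Bigl(\frac{2r}{\pi}\Bigr)^n.
\]
The inequality is strict by \cref{thm:li}, since the rescaled manifold
cannot be $\Sph^n$.

For the reverse bound on $\beta_n(r)$, take $0<b<\pi/2$ and apply
\cref{prop:caps} with $L=\pi b/r$. Multiply distances in the resulting
closed manifold by $r/b$. Its injectivity radius becomes at least $\pi$,
and it contains a ball of radius $r$ with volume $(r/b)^nV_0(b)$. As
$b\uparrow\pi/2$, this volume tends to $h(2r/\pi)^n$. This proves
\eqref{eq:profile}, both for complete and for closed manifolds.
\end{proof}

\end{document}
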